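\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Embedding subsets of the Heisenberg group]{Short proofs of embedding and nonembedding theorems for subsets of the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chousionis, Li, Vellis and Zimmerman proved that lines in the Heisenberg group bi-Lipschitz embed in $\R^3$, and that planes, small arcs of $C^{1,1}$ curves and small non-characteristic pieces of $C^{1,1}$ surfaces bi-Lipschitz embed in $\R^4$, all with a universal constant. They also found a compact porous set with no bi-Lipschitz embedding in Hilbert space. We give short proofs of these theorems. All the embeddings are built from an arbitrary snowflake arc in $\R^3$. For the porous set we replace Laakso graphs and Markov convexity by a Cantor set of parallelograms and a pigeonhole argument.
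\end{abstract}

\subjclass[2020]{Primary 30L05; Secondary 53C17}
\keywords{Heisenberg group, bi-Lipschitz embedding, snowflake, porous set}

\maketitle

\section{Introduction}

A map between metric spaces is \emph{$L$-bi-Lipschitz} if it multiplies each distance by a factor between $L^{-1}$ and $L$. We write $\Lip(X,Y)\in[1,\infty]$ for the infimum of those $L$ for which such a map $X\to Y$ exists.

Assouad \cite{As} proved that a doubling metric space bi-Lipschitz embeds in a Euclidean space once its metric is raised to a power less than $1$. The power cannot be omitted: by work of Pansu \cite{Pa} and Semmes \cite{Se}, the Heisenberg group $\bH$, which is $\R^3$ with the Kor\'anyi metric $d_K$, has no such embedding. Chousionis, Li, Vellis and Zimmerman \cite{CLVZ} asked which subsets of $\bH$ have one. The purpose of this note is to give simpler proofs of their four principal results, \cite[Theorems 1.1--1.4]{CLVZ}. No statement from that paper is used. We do not revisit the examples with characteristic points in its Section 5.

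The first result concerns affine subspaces.

\begin{thm}\label{thm:affine}
There is a universal constant $L$ such that
\begin{enumerate}
\item $\Lip((\ell,d_K),\R^3)\le L$ for every line $\ell\subset\R^3$;
\item $\Lip((P,d_K),\R^4)\le L$ for every plane $P\subset\R^3$.
\end{enumerate}
\end{thm}

As in \cite{CLVZ}, a typical line is sent to a periodic chain of snowflake arcs, and a typical plane to a cone over a snowflaked circle. The proof in \cite{CLVZ} takes as given a snowflaked line placed in a special way relative to a cube, and also a snowflaked circle. It then estimates distances in several regimes. We take as given only Assouad's classical embedding of $([0,1],|\cdot|^{1/2})$ in $\R^3$. For lines, we move the arc into an octahedron, after which the increments along the chain cannot cancel. For planes, we put the circle on the unit sphere, after which the estimate is the law of cosines.

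Taking finite unions gives the following consequence.

\begin{thm}\label{thm:PL}
Every compact piecewise linear $2$-manifold $M\subset\R^3$ satisfies $\Lip((M,d_K),\R^N)<\infty$ for some $N$.
\end{thm}

We turn to smooth submanifolds. A point of a surface is \emph{$\bH$-regular}, or non-characteristic, if the tangent plane there differs from the horizontal plane. The next theorem is stated in \cite{CLVZ} for $C^{1,1}$ manifolds, but $C^1$ is enough.

\begin{thm}\label{thm:smooth}
There is a universal constant $L$ such that a point $p\in M\subset\R^3$ has a neighborhood $U\subset M$ with $\Lip((U,d_K),\R^4)\le L$ whenever
\begin{enumerate}
\item $M$ is a $C^1$ $1$-manifold, or
\item $M$ is a $C^1$ $2$-manifold and $p$ is $\bH$-regular.
\end{enumerate}
\end{thm}

Here the method is a known one. Cole and Pauls \cite{CP} parametrized a $C^1$ surface near an $\bH$-regular point by following its horizontal curves, and Bigolin and Vittone \cite{BV} showed that this parametrization is bi-Lipschitz from the parabolic plane; see \cite{DFO} for later developments. The same foliation is used in \cite{CLVZ}. We only shorten the verification. After a translation and a rotation, one application of Taylor's formula gives both inequalities with a universal constant.

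Finally, a subset $E$ of a metric space is \emph{porous} if, for some fixed $c\geq 1$, each ball $B(p,r)$ with $p\in E$ contains a ball of radius $r/c$ that misses $E$.

\begin{thm}\label{thm:porous}
Some compact porous subset of $\bH$ has no bi-Lipschitz embedding in $\ell_2$.
\end{thm}

The example in \cite{CLVZ} is the image of a Laakso space under a map constructed by Li \cite{Li}. Its nonembeddability rests on Markov convexity, and its porosity needs a delicate multiscale argument. Our example is, in suitable coordinates, the product of a square and the middle-thirds Cantor set. The only analytic tools are Fubini's theorem and the differentiability of Lipschitz curves in $\ell_2$. Differentiation along horizontal lines is the idea behind the proofs of Cheeger--Kleiner \cite{CK} and Lee--Naor \cite{LN} that $\bH$ itself does not embed in $\ell_2$. That one family of curves can already obstruct Euclidean embeddings is a theme of David and Eriksson-Bique \cite{DEB}. Our observation is that the horizontal lines in a Cantor set of vertical planes suffice.

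Section~\ref{sec:prelim} fixes notation and coordinates. Theorems~\ref{thm:affine} and~\ref{thm:PL} are proved in Section~\ref{sec:affine}, Theorem~\ref{thm:smooth} in Section~\ref{sec:smooth}, and Theorem~\ref{thm:porous} in Section~\ref{sec:porous}. These three sections are independent of one another.

\section{Preliminaries}\label{sec:prelim}

The notation $A\simeq B$ means that $c^{-1}B\le A\le cB$ for a universal constant $c$. The Euclidean norm is $|\cdot|$.

Assouad's generalized von Koch curve \cite{As} is a map $\Phi_0:[0,1]\to\R^3$ with $|\Phi_0(s)-\Phi_0(t)|\simeq|s-t|^{1/2}$. We need nothing about its construction. The maps $t\mapsto n\big(\Phi_0(\frac12+n^{-2}t)-\Phi_0(\frac12)\big)$ obey the same estimate on $|t|\le n^2/2$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a map $\Phi:\R\to\R^3$ with
\begin{equation}\label{eq:snow}
\Phi(0)=0,\qquad |\Phi(s)-\Phi(t)|\simeq|s-t|^{1/2}.
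\end{equation}

\subsection{The Heisenberg group}
The group $\bH$ is $\R^3$ with the product
\[
(x,y,z)\cdot(x',y',z')=\big(x+x',\,y+y',\,z+z'+\tfrac12(xy'-x'y)\big).
\]
The Kor\'anyi distance between $p=(x,y,z)$ and $p'=(x',y',z')$ is given by
\begin{equation}\label{eq:dK}
d_K(p,p')^4=\big((x-x')^2+(y-y')^2\big)^2+16\big(z-z'+\tfrac12(xy'-x'y)\big)^2.
\end{equation}
The horizontal plane $H_p$ is spanned by $(1,0,-y/2)$ and $(0,1,x/2)$. Left translations and rotations about the $z$-axis are affine maps of $\R^3$ that preserve $d_K$ and the field of horizontal planes.

In Sections~\ref{sec:smooth} and~\ref{sec:porous} we use the standard polarized coordinates
\[
[x,y,t]:=(x,\,y,\,\tfrac12xy-t).
\]
For $p=[x,y,t]$ and $p'=[x',y',t']$, formula \eqref{eq:dK} reads
\begin{equation}\label{eq:polar}
d_K(p,p')^4=\big((x'-x)^2+(y'-y)^2\big)^2+16\big(t'-t-\tfrac12(y+y')(x'-x)\big)^2.
\end{equation}
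Replacing $\frac12(y+y')$ by $y$ changes the last bracket by at most $\frac14\big((x'-x)^2+(y'-y)^2\big)$. Hence
\begin{equation}\label{eq:jet}
d_K(p,p')^2\simeq(x'-x)^2+(y'-y)^2+|t'-t-y(x'-x)|.
\end{equation}

\section{Lines, planes and PL surfaces}\label{sec:affine}

The two parts of Theorem~\ref{thm:affine} occupy \S\ref{sec:lines} and \S\ref{sec:planes}, and Theorem~\ref{thm:PL} is deduced in \S\ref{sec:PL}.

\subsection{Lines}\label{sec:lines}
We need a curve that is a snowflake at small scales and straight at large scales.

\begin{lem}\label{lem:chain}
There is a map $\Gamma:\R\to\R^3$ with $|\Gamma(s)-\Gamma(t)|\simeq|s-t|+|s-t|^{1/2}$.
\end{lem}

\begin{proof}
Let $e=(1,0,0)$. Choose two points of the arc $\Phi_0([0,1])$ at maximal distance, keep the subarc between them, and move its endpoints to $\pm e$ by a similarity. This subarc lies within distance $2$ of both $e$ and $-e$, so halving the last two coordinates puts it in the cube $[-1,1]^3$. Now apply the radial map $v\mapsto v\|v\|_\infty/\|v\|_1$, which fixes $0$ and $\pm e$ and takes the cube to the octahedron $\{\|v\|_1\le1\}$. This map and its inverse are Lipschitz, since they are homogeneous of degree one and Lipschitz on the unit sphere. After an affine change of parameter we obtain $\alpha:[-1,1]\to\R^3$ with
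\[
\alpha(\pm1)=\pm e,\qquad \|\alpha(t)\|_1\le1,\qquad|\alpha(s)-\alpha(t)|\simeq|s-t|^{1/2}.
\]
Set $\Gamma(t+2k)=\alpha(t)+2ke$ for $t\in[-1,1]$ and $k\in\Z$.

Given $s<t$, cut $[s,t]$ at the odd integers in its interior. Let $l_j$ be the lengths of the pieces and $w_j$ the increments of $\Gamma$ over them, so that $|w_j|\simeq l_j^{1/2}$. If there is more than one piece, each $w_j$ has the form $e+v$ with $\|v\|_1\le1$. The first coordinate of such a vector is at least half its length, because $|v_2|+|v_3|\le1+v_1$. So, for any number of pieces,
\[
|\Gamma(t)-\Gamma(s)|=\Big|\sum_j w_j\Big|\simeq\sum_j|w_j|\simeq\sum_j l_j^{1/2}.
\]
Put $l=t-s$. Each $l_j$ is at most $2$, with equality except possibly for the first and the last. The last sum therefore lies between $\max\{l/2,\,l^{1/2}\}$ and $l+2l^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}(1)]
After a left translation, $\ell=\{tv:t\in\R\}$ for some $v=(a,b,c)\neq0$. By \eqref{eq:dK},
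\[
d_K(sv,tv)\simeq\kappa|s-t|+\lambda|s-t|^{1/2},\qquad\text{where }\kappa=(a^2+b^2)^{1/2},\quad\lambda=|c|^{1/2}.
\]
Send $tv$ to $(\kappa t,0,0)$ if $\lambda=0$, to $\lambda\Phi(t)$ if $\kappa=0$, and to $(\lambda^2/\kappa)\,\Gamma(\kappa^2t/\lambda^2)$ otherwise.
\end{proof}

\subsection{Planes}\label{sec:planes}
We close up $\Phi$ by stereographic projection in both the domain and the target.

\begin{lem}\label{lem:circle}
There is a map $\phi:\bS^1\to\bS^3\subset\R^4$ with $|\phi(s)-\phi(s')|^2\simeq|s-s'|$.
\end{lem}

\begin{proof}
The inverse stereographic projection $\sigma_n:\R^n\to\bS^n$ satisfies
\[
|\sigma_n(a)-\sigma_n(b)|^2=\frac{4|a-b|^2}{(1+|a|^2)(1+|b|^2)}.
\]
By \eqref{eq:snow} we have $1+|\Phi(a)|^2\simeq(1+a^2)^{1/2}$, and so, for $a,b\in\R$,
\[
|\sigma_3(\Phi(a))-\sigma_3(\Phi(b))|^2\simeq\frac{2|a-b|}{(1+a^2)^{1/2}(1+b^2)^{1/2}}=|\sigma_1(a)-\sigma_1(b)|.
\]
Take $\phi=\sigma_3\circ\Phi\circ\sigma_1^{-1}$, extended to the pole by continuity.
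\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}(2)]
A plane parallel to the $z$-axis is carried to $\{y=0\}$ by a left translation and a rotation. On that plane $d_K\simeq|x-x'|+|z-z'|^{1/2}$, so $(x,0,z)\mapsto(x,\Phi(z))$ is the required map.

Any other plane has the form $\{z=ax+by+c\}$ and is the left translate of $\{z=0\}$ by $(2b,-2a,c)$. Identify $\{z=0\}$ with $\mathbb C$, and take $w=rs$ and $w'=r's'$ with $r,r'\ge0$ and $s,s'\in\bS^1$. By \eqref{eq:dK},
\[
d_K(w,w')^2=\big||w-w'|^2-2i\operatorname{Im}(\bar ww')\big|=\big|(r-r')^2+2rr'(1-\bar ss')\big|.
\]
If $A\ge0$ and $\operatorname{Re}B\ge0$, then $|A+B|\simeq A+|B|$. Since $1-\bar ss'$ has nonnegative real part and modulus $|s-s'|$, we get
\begin{align*}
d_K(w,w')^2&\simeq(r-r')^2+rr'|s-s'|\\
&\simeq(r-r')^2+rr'|\phi(s)-\phi(s')|^2=|r\phi(s)-r'\phi(s')|^2.
\end{align*}
The equality holds because $\phi(s)$ and $\phi(s')$ are unit vectors. Thus $rs\mapsto r\phi(s)$ is the required map.
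\end{proof}

\subsection{PL surfaces}\label{sec:PL}
It is well known that embeddability passes to finite unions \cite{LP,MM}. We include the standard argument.

\begin{proof}[Proof of Theorem~\ref{thm:PL}]
Write $M$ as a union of closed triangles $T_1,\dots,T_k$. Theorem~\ref{thm:affine} gives $L$-bi-Lipschitz maps $F_i:T_i\to\R^4$. Extending each coordinate $f$ by McShane's formula $p\mapsto\min_{q\in T_i}\big(f(q)+Ld_K(p,q)\big)$ makes $F_i$ a $2L$-Lipschitz map on $M$. Then
\[
F=\big(F_i,\ \dist_{d_K}(\cdot,T_i)\big)_{i=1}^k:M\to\R^{5k}
\]
is Lipschitz. Let $p\in T_i$, $q\in M$ and $D=|F(p)-F(q)|$. A point $q'\in T_i$ nearest to $q$ has $d_K(q,q')\le D$, and therefore
\[
d_K(p,q)\le L|F_i(p)-F_i(q')|+D\le L(D+2LD)+D.\qedhere
\]
\end{proof}

\section{$C^1$ curves and $\bH$-regular surfaces}\label{sec:smooth}

In \S\ref{sec:curves} we reduce the first part of Theorem~\ref{thm:smooth} to the second, which is proved in \S\ref{sec:surfaces}.

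\subsection{Curves}\label{sec:curves}
Let $\gamma$ be a regular $C^1$ parametrization of the curve $M$ near $p=\gamma(0)$, and choose a vector $\xi\notin H_p\cup T_pM$. For small $s$ and $\tau$, the points $\gamma(s)+\tau\xi$ form a $C^1$ surface containing a neighborhood of $p$ in $M$. Its tangent plane at $p$ contains $\xi$, so $p$ is $\bH$-regular. Hence (2) implies (1).

\subsection{Surfaces}\label{sec:surfaces}
We use the parametrization by horizontal curves from \cite{CP,BV}.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}(2)]
Translate and rotate so that $p=0$ and the line $T_0M\cap H_0$ is the $x$-axis. The $y$-axis is then transverse to $M$. Passing to polarized coordinates fixes both axes, so near $0$ the surface is a graph $\{[x,f(x,t),t]\}$, where $f$ is $C^1$ and $f(0,0)=f_x(0,0)=0$.

Since $f$ is $C^1$, the ordinary differential equation
\[
u_x(x,v)=f(x,u(x,v)),\qquad u(0,v)=v,
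\]
has a solution $u$ that is $C^1$ in $(x,v)$ near the origin. The function $g:=u_x=f(x,u)$ is $C^1$ as well. At the origin, $u_v=1$ and $g_x=f_x+f_tf=0$. Hence, on a small enough open square $Q$ centered at the origin,
\begin{equation}\label{eq:small}
\tfrac12\le u_v\le2,\qquad|g_x|\le1,\qquad|g(x,v')-g(x,v)|\le|v'-v|^{1/2}.
\end{equation}
The last bound holds because $g$ is Lipschitz near the origin. By the inverse function theorem, $G(x,v)=[x,g(x,v),u(x,v)]$ maps $Q$ onto a neighborhood $U$ of $0$ in $M$.

Let $G(x,v)=[x,y,t]$ and $G(x',v')=[x',y',t']$. By \eqref{eq:small},
\[
|y'-y|\le|x'-x|+|v'-v|^{1/2}.
\]
Since $u_x(x,v)=y$ and $|u_{xx}|\le1$, Taylor's formula for $u(\cdot,v)$ gives
\[
t'-t-y(x'-x)=u(x',v')-u(x',v)+R,\qquad|R|\le\tfrac12(x'-x)^2,
\]
and $|u(x',v')-u(x',v)|\simeq|v'-v|$ by \eqref{eq:small}. Substituting in \eqref{eq:jet}, we obtain
\[
d_K\big(G(x,v),G(x',v')\big)^2\simeq(x'-x)^2+|v'-v|.
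\]
By \eqref{eq:snow}, the map $G(x,v)\mapsto(x,\Phi(v))$ embeds $U$ in $\R^4$ with a universal constant.
\end{proof}

\section{Nonembeddability of a porous set}\label{sec:porous}

Let $C\subset[0,1]$ be the middle-thirds Cantor set. We prove Theorem~\ref{thm:porous} for the compact set
\[
E=\{[x,y,t]:x,t\in[0,1],\ y\in C\}.
\]

\subsection{Porosity}
For $y\in C$ and $r>0$, the interval $(y-r,y+r)$ contains an open interval of length $r/9$ that misses $C$. Indeed, if $3^{-n}<r\le3^{1-n}$ with $n\ge0$, take it in the middle third of the $n$th generation interval containing $y$. If $r>3$, take it in $(1,r)$. Let $y'$ be its midpoint.

By \eqref{eq:polar}, the coordinate $y$ is $1$-Lipschitz on $\bH$, and $d_K([x,y,t],[x,y',t])=|y-y'|$. So the open ball $B([x,y',t],r/18)$ misses $E$ and lies in $B([x,y,t],r)$. Thus $E$ is porous.

\subsection{Proof of Theorem~\ref{thm:porous}}
Consider the horizontal lines $\gamma_{x,y,t}(s)=[x+s,\,y,\,t+sy]$. By \eqref{eq:polar}, each is an isometric copy of $\R$, and for $s\ge0$,
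\begin{equation}\label{eq:diverge}
d_K\big(\gamma_{x,y,t}(0),\gamma_{x,y',t}(0)\big)=|y-y'|,\qquad d_K\big(\gamma_{x,y,t}(s),\gamma_{x,y',t}(s)\big)\ge2\sqrt{s|y-y'|}.
\end{equation}
Suppose that $F:E\to\ell_2$ is $L$-bi-Lipschitz. We will find two of these lines whose images separate too slowly.

Call $(x,y,t)\in(0,1)\times C\times(0,1)$ \emph{good} if $F\circ\gamma_{x,y,t}$ is differentiable at $0$. The good points form a Borel set, since convergence of the difference quotients can be tested on rational $s$. A Lipschitz map from an interval to $\ell_2$ is differentiable almost everywhere \cite[Chapter 5]{BL}. For fixed $y\in C$, apply this along the lines of slope $y$ in the $(x,t)$-square: it shows that $(x,y,t)$ is good for almost every $(x,t)$. By Fubini's theorem, with the Cantor measure in the variable $y$, we can fix one pair $(x,t)$ such that $(x,y,t)$ is good for uncountably many $y$. Write $c_y=F\circ\gamma_{x,y,t}$.

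Fix $\e>0$ and a countable dense set $V\subset\ell_2$. For each of these $y$ there are $v\in V$ and a rational $\rho>0$ such that $c_y$ is defined on $[0,\rho]$ and
\[
\|c_y(s)-c_y(0)-sv\|\le\e s\qquad\text{for }0\le s\le\rho.
\]
There are only countably many pairs $(v,\rho)$, so one pair serves infinitely many $y\in[0,1]$. Choose two of them with $0<|y-y'|<\e\rho$, and put $s=|y-y'|/\e$. By \eqref{eq:diverge},
\[
\frac{2s\sqrt\e}{L}\le\|c_y(s)-c_{y'}(s)\|\le\|c_y(0)-c_{y'}(0)\|+2\e s\le(L+2)\,\e s.
\]
Thus $2\le L(L+2)\sqrt\e$ for every $\e>0$, which is impossible. \qed

\end{document}
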